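\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Rr{{\mathbb R}}
\def\Cc{{\mathbb C}}
\def\Hh{{\mathbb H}}
\def\Kk{{\mathbb K}}
\def\phi{\varphi}
\def\into{\hookrightarrow}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\Hom{{\rm Hom}}
\def\step#1{\par\smallskip\noindent #1}

\begin{document}

\title[Fibrewise topological complexity: a short proof]
{A short proof of Crabb's theorems on the fibrewise topological
complexity of sphere and projective bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crabb has related motion planning in sphere bundles, and in real,
complex and quaternionic projective bundles, to the vanishing of a
power of a stable cohomotopy Euler class. We reprove both theorems,
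with the same dimension ranges, by writing down a null-homotopy of
that power. One formula serves for both kinds of bundle. Tubular
neighbourhoods, Thom classes and relative Euler classes are not needed.
\end{abstract}
\maketitle

\section*{Introduction}
Stereographic projection from a point $v$ of the unit sphere in a
Euclidean space identifies the sphere with the one-point
compactification of the hyperplane $v^\perp$. A rule for moving points
of the sphere to $v$ thus becomes a rule for pushing vectors to
infinity.

If $L$ and $M$ are orthogonal lines in a Hermitian vector space over
$\Kk=\Rr$, $\Cc$ or $\Hh$, the projective line $P_\Kk(L\oplus M)$ is
likewise the one-point compactification of $\Hom_\Kk(L,M)$, with $M$ at
infinity. Paths in the ambient projective space can be straightened so
that they stay in any projective line containing their end points.

From these facts we derive the two main theorems of Crabb
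\cite[Theorems 2.2 and 3.2]{crabb} on fibrewise, or parametrized,
topological complexity \cite{farber, cfw}. They appear below as Theorem
\ref{sphere}, for sphere bundles, and Theorem \ref{proj}, for projective
bundles. The first refines work of Farber and Weinberger \cite{fw}, and
the second has its origin in \cite{fty}. For later work using ordinary
cohomology see \cite{fp, fpv}. The symmetrized variants in \cite{crabb}
are not treated here.

The central assertion in each theorem is that $k+1$ local motion
planners force the $k$th power of an Euler class $\gamma$ to vanish. The
only earlier proofs known to us are those in \cite{crabb}. There the
complement of the diagonal is identified with an open disc bundle, whose
Thom class $u$ is written as a relative Euler class. A separate
construction in each geometry shows that $u$ vanishes on the domain of
each planner. Products in twisted stable cohomotopy, the relation
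$u^{k+1}=\gamma^k\cdot u$ and the Thom isomorphism then finish the
argument. We replace these steps by the homotopy in Lemma \ref{cover}.

That homotopy is a classical device: it is the one which shows that weak
category is at most Lusternik--Schnirelmann category
\cite{whitehead, bh}, and it lies behind the cup-length estimate. Fibrewise
category was studied by James and Morris \cite{jm} and linked to motion
planning by Iwase and Sakai \cite{is}. Reduced diagonals have been used
to bound topological complexity by Garc\'{\i}a-Calcines and Vandembroucq
\cite{gv}, in fibrewise form by Franc and Pave\v{s}i\'c \cite{frp}, and
for spherical fibrations over spheres by Minowa \cite{minowa}. The
simplification here has two sources. For a bundle of compactified vector
spaces the fibrewise reduced diagonal is linear, and so is already a
representative of $\gamma^k$; this is the geometry behind the relation
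used in \cite{crabb}. And straightening of paths reduces the projective
case to a bundle of just this kind.

Section \ref{Euler} recalls the Euler class and proves the lemma. The
converse implications in the two theorems depend on two classical
results about the stable range, which are used without proof in
\cite{crabb}. For completeness they are deduced from Freudenthal's
theorem in Section \ref{range}.

All maps are continuous, and paths are parametrized by $[0,1]$ (in
\cite{crabb} the parameter runs from $1$ to $-1$). Given a bundle
$E\to B$, a \emph{planner} on a subset $U\subseteq E\times_BE$ is a map
$\phi:[0,1]\times U\to E$ over $B$ with $\phi(0,u,v)=u$ and
$\phi(1,u,v)=v$. It is \emph{stationary} if $\phi(t,u,u)=u$ for all $t$
whenever $(u,u)\in U$.

\section{Preliminaries on the Euler class}\label{Euler}
Let $\alpha$ be a Euclidean vector bundle over a compact Euclidean
neighbourhood retract (ENR) $X$. Its sphere and disc bundles are
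$S(\alpha)$ and $D(\alpha)$, and $k\alpha$ is the sum of $k$ copies of
$\alpha$. Adding a base point $\infty$ to each fibre gives the fibrewise
one-point compactification $\alpha^+$. For points $v\in\beta^+$ and
$w\in\alpha^+$ over the same point of $X$, we read
$(v,w)\in(\beta\oplus\alpha)^+$ as $\infty$ if either entry is $\infty$.
This pairing is continuous.

The group $\omega^0(X;\,-\alpha)$ is the direct limit over $N$ of the
sets of fibrewise pointed homotopy classes of maps
$X\times(\Rr^N)^+\to(\Rr^N\oplus\alpha)^+$, and the \emph{stable
cohomotopy Euler class} $\gamma(\alpha)$ is the class of
$v\mapsto(v,0)$; see \cite[II, Sections 3 and 4]{cj}. Multiplication is
given by the smash product, so that $\gamma(\alpha)^k=\gamma(k\alpha)$.
Every vector bundle over $X$ is a summand of a trivial one. Hence the
definition says:
\begin{itemize}
\item[$(*)$]
\emph{$\gamma(\alpha)=0$ if and only if, for some vector bundle $\beta$,
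the inclusion $\beta^+\into(\beta\oplus\alpha)^+$ is fibrewise pointed
null-homotopic.}
\end{itemize}

By a \emph{contraction} of a subset $U\subseteq\alpha^+$ we mean a map
$h:[0,1]\times U\to\alpha^+$ over $X$ such that $h(0,v)=v$,
$h(1,v)=\infty$, and $h(t,\infty)=\infty$ for each base point that lies
in $U$.

\begin{lem}\label{cover}
If $\alpha^+$ is covered by open sets $U_0,\ldots,U_k$ with contractions
$h_0,\ldots,h_k$, then $\gamma(\alpha)^k=0$.
\end{lem}
\begin{proof}
Divide a partition of unity by its pointwise maximum to obtain functions
$\mu_i:\alpha^+\to[0,1]$, with closed support in $U_i$, such that
$\max_i\mu_i=1$. Define $H_t:\alpha^+\to((k+1)\alpha)^+$ by
$$
H_t(v)=\bigl(h_0(t\mu_0(v),v),\ \ldots,\ h_k(t\mu_k(v),v)\bigr),
$$
where the $i$th entry is taken to be $v$ outside the support of $\mu_i$.
This is a fibrewise pointed homotopy. We have $H_0(v)=(v,\ldots,v)$, and
$H_1(v)=\infty$ because some $\mu_i(v)$ equals $1$. Composition with the
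linear automorphism
$$
(v_0,v_1,\ldots,v_k)\mapsto(v_0,v_1-v_0,\ldots,v_k-v_0)
$$
turns $H$ into a null-homotopy of the inclusion
$\alpha^+\into(\alpha\oplus k\alpha)^+$. By $(*)$, with $\beta=\alpha$,
we get $\gamma(k\alpha)=0$.
\end{proof}

In the opposite direction there is the following standard fact, whose
proof is recalled in Section \ref{range}.

\begin{prop}\label{section}
{\rm (See \cite[II, Section 4]{cj}.)}
If $\alpha$ has dimension $r$, $\dim X<2(r-1)$ and $\gamma(\alpha)=0$,
then $\alpha$ has a nowhere zero section.
\end{prop}

\section{Sphere bundles}
Fix a Euclidean vector bundle $\xi$ of dimension $n+1\geq2$ over a
compact ENR $B$. Let $\tilde\zeta$ be the $n$-dimensional vector bundle
over $S(\xi)$ whose fibre at $v\in S(\xi_x)$ is
$v^\perp\subseteq\xi_x$.

\begin{thm}\label{sphere}
{\rm (Crabb \cite[Theorem 2.2]{crabb}; see also \cite{fw}.)}
For an integer $k\geq0$, each of the following statements implies the
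next.
\par\noindent{\rm (1)}
The bundle $k\tilde\zeta$ has a nowhere zero section.
\par\noindent{\rm (2)}
The space $S(\xi)$ is a union of open sets $V_1,\ldots,V_k$ carrying
maps $\psi_i:[0,1]\times V_i\to S(\xi)$ over $B$ with $\psi_i(0,u)=u$
and $\psi_i(1,u)=-u$.
\par\noindent{\rm (3)}
The space $S(\xi)\times_BS(\xi)$ is a union of open sets
$U_0,\ldots,U_k$ carrying stationary planners $\phi_0,\ldots,\phi_k$.
\par\noindent{\rm (4)}
$\gamma(\tilde\zeta)^k=0$ in $\omega^0(S(\xi);\,-k\tilde\zeta)$.

When $\dim B<(2k-1)n-2$, all four are equivalent.
\end{thm}

The first two steps adapt the usual motion planners on a sphere
\cite{farber, fw}.

\begin{proof}
(1)$\implies$(2).
Let $s_1,\ldots,s_k$ be the components of the section. On the set $V_i$
where $s_i\neq0$, put
$\psi_i(t,u)=\cos(\pi t)\,u+\sin(\pi t)\,s_i(u)/\|s_i(u)\|$.

\step{(2)$\implies$(3).}
The open sets
$$
U_0=\{(u,v)\mid u+v\neq0\},\qquad
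U_i=\{(u,v)\mid u\in V_i,\ \|u+v\|<1\}\quad(1\leq i\leq k)
$$
cover $S(\xi)\times_BS(\xi)$, and only $U_0$ meets the diagonal. The
planners are obtained by normalizing the non-zero vectors $(1-t)u+tv$ on
$U_0$ and $\psi_i(t,u)+t(u+v)$ on $U_i$.

\step{(3)$\implies$(4).}
View $S(\xi)\times_BS(\xi)$ as a bundle over $S(\xi)$ by
$(u,v)\mapsto v$. Stereographic projection from $v$ identifies it with
$\tilde\zeta^+$, the point $(v,v)$ becoming $\infty$. Then
$(t,u,v)\mapsto(\phi_i(t,u,v),v)$ is a contraction of $U_i$, and Lemma
\ref{cover} applies.

\step{(4)$\implies$(1) in the stated range.}
We have $\dim S(\xi)\leq\dim B+n<2(kn-1)$, so Proposition \ref{section}
applies to $k\tilde\zeta$.
\end{proof}

In the definition of parametrized topological complexity \cite{cfw} the
planners need not be stationary. The same homotopy covers that case.

\begin{prop}\label{free}
{\rm (Crabb \cite[Proposition 2.6]{crabb}.)}
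In Theorem \ref{sphere}, statement {\rm (3)} still implies {\rm (4)} if
the word `stationary' is omitted.
\end{prop}
\begin{proof}
Put $\beta=\Rr\oplus\tilde\zeta$ and $\theta=k\tilde\zeta$. The
inclusion $\tilde\zeta^+\into(\tilde\zeta\oplus\theta)^+$ is, by
stereographic projection, the inclusion
$S(\beta)\into S(\beta\oplus\theta)$. The proof of Lemma \ref{cover}
still deforms it fibrewise to $\infty$, although base points may now
move. So it extends to a fibrewise map
$f:D(\beta)\to S(\beta\oplus\theta)$. The homotopy $(1-t)x+tf(x)$, with
values in $D(\beta\oplus\theta)$, is fixed on $S(\beta)$. On collapsing
the boundary sphere in each fibre, it becomes a pointed null-homotopy of
$\beta^+\into(\beta\oplus\theta)^+$. Now use $(*)$.
\end{proof}

\section{Projective bundles}
Let $\Kk$ be $\Rr$, $\Cc$ or $\Hh$, of real dimension $d$. Now $\xi$
denotes a Hermitian $\Kk$-vector bundle of dimension $n+1\geq2$ over the
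compact ENR $B$, and $P=P_\Kk(\xi)$ is its bundle of $\Kk$-lines. (For
$n=0$ all five statements in Theorem \ref{proj} are trivially true.) The
bundles $\eta$ and $\zeta$ over $P$ have fibres $L$ and $L^\perp$ at a
line $L$. The orthogonal pairs $(L,M)$ form a closed subspace
$\tilde Q\subseteq P\times_BP$, over which we have the $d$-dimensional
real vector bundle $\tilde\alpha$ with fibres $\Hom_\Kk(L,M)$.

A \emph{transport} on a subset $U\subseteq P\times_BP$ is a continuous
family of $\Kk$-linear isomorphisms $A(L,M):L\to M$, $(L,M)\in U$, with
$A(L,L)=1$ whenever $(L,L)\in U$. The passage between paths and
isomorphisms of lines comes from \cite{fty} when $\Kk=\Rr$ and from
\cite{crabb} in general. What matters for us is the last clause of (a).

\begin{lem}\label{straight}
{\rm (a)} A transport $A$ on $U$ determines a stationary planner
$$
\sigma_A(t,L,M)=\{(1-t)x+tA(L,M)x\mid x\in L\}
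$$
on $U$, and the line $\sigma_A(t,L,M)$ is contained in $L+M$.
\par\noindent
{\rm (b)} A compact set that carries a stationary planner carries a
transport.
\end{lem}
\begin{proof}
(a) We need only check that $(1-t)+tA(L,M)$ is injective on $L$. If
$L\neq M$, this holds because $L\cap M=0$. If $L=M$, the map is the
identity.

(b) Let $\phi$ be the planner. By compactness there is an integer $m$
such that, for every $(L,M)$ in the set, no two consecutive lines in the
sequence $L_j=\phi(j/m,L,M)$, $0\leq j\leq m$, are orthogonal. Let
$A(L,M)$ be the composite of the orthogonal projections
$L=L_0\to L_1\to\cdots\to L_m=M$. For a constant path this is the
identity.
\end{proof}

\begin{thm}\label{proj}
{\rm (Crabb \cite[Theorem 3.2]{crabb}; see also \cite{fty}.)}
For an integer $k\geq0$, each of the following statements implies the
next.
\par\noindent{\rm (0)}
The bundle $\zeta$ embeds $\Kk$-linearly in $k\eta$ over $P$.
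\par\noindent{\rm (1)}
The bundle $k\tilde\alpha$ has a nowhere zero section.
\par\noindent{\rm (2)}
The space $\tilde Q$ is a union of relatively open sets
$V_1,\ldots,V_k$ carrying planners.
\par\noindent{\rm (3)}
The space $P\times_BP$ is a union of open sets $U_0,\ldots,U_k$ carrying
stationary planners.
\par\noindent{\rm (4)}
$\gamma(\tilde\alpha)^k=0$ in $\omega^0(\tilde Q;\,-k\tilde\alpha)$.

Conversely, {\rm (2)} always implies {\rm (1)}. Statement {\rm (4)}
implies {\rm (1)} when $\dim B<(2k-2n+1)d-2$, and implies {\rm (0)} when
$\dim B<(2k-3n+2)d-2$.
\end{thm}
\begin{proof}
(0)$\implies$(1).
For $(L,M)\in\tilde Q$, restrict the $k$ components $L^\perp\to L$ of
the embedding to $M$ and take their adjoints $L\to M$. These are not all
zero.

\step{(1)$\implies$(2) and (3).}
By Tietze's theorem, the components $s_1,\ldots,s_k$ of the section
extend to continuous families of $\Kk$-linear maps $s_i(L,M):L\to M$
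over $P\times_BP$. Then $s_i$ is a transport on
$U_i=\{(L,M)\mid L\neq M,\ s_i(L,M)\neq0\}$, and these $k$ open sets
cover $\tilde Q$. On the complement $U_0$ of $\tilde Q$, orthogonal
projection $L\to M$ is a transport. Apply Lemma \ref{straight}(a), and
for (2) take $V_i=U_i\cap\tilde Q$.

\step{(2)$\implies$(1).}
Take a partition of unity $(\mu_i)$ on $\tilde Q$ with closed supports
in the sets $V_i$. The planners are stationary, since $\tilde Q$ misses
the diagonal. Lemma \ref{straight}(b) gives a transport $A_i$ on the
support of $\mu_i$, and $(\mu_1A_1,\ldots,\mu_kA_k)$ is a nowhere zero
section. In particular, (2) implies (3).

\step{(3)$\implies$(4).}
Shrinking the cover and using Lemma \ref{straight}(b), we may assume
that each $U_i$ carries a transport $A_i$. Identify the fibre of
$\tilde\alpha^+$ at $(L,M)\in\tilde Q$ with $P_\Kk(L\oplus M)$ by
sending a linear map $L\to M$ to its graph and $\infty$ to $M$. A point
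of $\tilde\alpha^+$ is then a triple $(L,M,N)$, where $N$ is a line in
$L\oplus M$. The conditions $(N,M)\in U_i$ define $k+1$ open sets
covering $\tilde\alpha^+$. Since $N+M\subseteq L\oplus M$, Lemma
\ref{straight}(a) shows that
$$
(t,L,M,N)\mapsto\bigl(L,\ M,\ \sigma_{A_i}(t,N,M)\bigr)
$$
is a contraction of the $i$th set. Lemma \ref{cover} gives (4).

\step{(4)$\implies$(1) in the first range.}
We have $\dim\tilde Q\leq\dim B+(2n-1)d<2(kd-1)$, so Proposition
\ref{section} applies to $k\tilde\alpha$.

\step{(4)$\implies$(0) in the second range.}
As $n\geq1$, this range lies within the first, and so we have a section
$(s_i)$ as in (1). For a unit vector $w\in L^\perp$, normalize the
non-zero vector $(s_i(L,\Kk w)^*w)_{i=1}^k\in L^k$. This defines a map
$S(\zeta)\to S(k\eta)$ over $P$ that commutes with the unit scalars.
Since $\dim P\leq\dim B+nd<2d(k-n+1)-2$, Proposition \ref{mono} below
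provides the embedding.
\end{proof}

\begin{rem}
In both theorems we have deduced from (3) an unstable form of (4). For
$\alpha=\tilde\zeta$ or $\tilde\alpha$, the inclusion
$\alpha^+\into(\alpha\oplus k\alpha)^+$ is itself fibrewise pointed
null-homotopic, without any further suspension.
\end{rem}

\section{Sections and monomorphisms in the stable range}\label{range}
Nothing in this section is new. A map is \emph{$c$-connected} if it is
bijective on $\pi_i$ for $i<c$ and surjective on $\pi_c$. We use two
textbook facts.

\step{\emph{Freudenthal's theorem}} \cite[Corollary 4.24]{hatcher}.
For $m\geq1$ and $a\geq0$, the suspension map $S^m\to\Omega^aS^{a+m}$ is
$(2m-1)$-connected.

\step{\emph{Obstruction theory.}}
Let $E\to E'$ be a map of locally trivial bundles over a compact ENR $X$
that is $c$-connected on each fibre, where $c\geq\dim X$. If $E'$ has a
section, then so has $E$. (Over a finite complex, lift the section up to
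vertical homotopy, one cell at a time. In general $X$ is a homotopy
retract of a finite complex of dimension at most $\dim X$, the nerve of
a suitable fine cover.)

\smallskip
For Euclidean spaces $V$ and $W$, let $F(V,W)$ be the space of maps
$D(V)\to S(V\oplus W)$ that restrict to the inclusion on $S(V)$.

\begin{lem}\label{hemi}
If $r=\dim W\geq2$, then the map $e:S(W)\to F(V,W)$ given by
$e(w)(x)=x+\sqrt{1-\|x\|^2}\,w$ is $(2r-3)$-connected.
\end{lem}
\begin{proof}
Choose a base point $w_0\in S(W)$. Collapsing the disc $e(w_0)(D(V))$ is
a homotopy equivalence $S(V\oplus W)\to(D(V)/S(V))\wedge S(W)$ that
sends $S(V)$ to the base point. Composition with it is therefore a weak
equivalence $F(V,W)\to\Omega^aS^{a+r-1}$, where $a=\dim V$. It carries
$e$ to the suspension map.
\end{proof}

\begin{proof}[Proof of Proposition \ref{section}]
The inclusion in $(*)$ may be written as
$S(\Rr\oplus\beta)\into S(\Rr\oplus\beta\oplus\alpha)$. A null-homotopy
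extends it over $D(\Rr\oplus\beta)$, and so gives a section of the
bundle with fibres $F(\Rr\oplus\beta_x,\alpha_x)$. As
$\dim X\leq2r-3$, Lemma \ref{hemi} and obstruction theory give a section
of $S(\alpha)$.
\end{proof}

For $\Kk=\Rr$ the next result, with its inductive proof, is due to
Haefliger and Hirsch \cite{hh}.

\begin{prop}\label{mono}
Let $\zeta$ and $\theta$ be Hermitian $\Kk$-vector bundles of dimensions
$n\geq1$ and $k$ over a compact ENR $X$ with $\dim X<2d(k-n+1)-2$. If
some fibrewise map $S(\zeta)\to S(\theta)$ commutes with the unit
scalars $S(\Kk)$, then $\zeta$ embeds $\Kk$-linearly in $\theta$.
\end{prop}
\begin{proof}
Put $c=2d(k-n+1)-3$. We may assume that $X$ is non-empty, so that
$c\geq\dim X\geq0$ and $d(k-n+1)\geq2$. For $0\leq j\leq n$, let $I_j$
be the space of $\Kk$-linear isometries $\Kk^j\to\Kk^k$. It lies in the
space $J_j$ of $S(\Kk)$-equivariant maps $S(\Kk^j)\to S(\Kk^k)$. By
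obstruction theory it is enough to show that $I_n\into J_n$ is
$c$-connected. We use induction on $j$, starting from the one-point
spaces $I_0=J_0$.

Every point of $S(\Kk^j)$ has the form $z\cdot(x,\sqrt{1-\|x\|^2})$ with
$z\in S(\Kk)$ and $x\in D(\Kk^{j-1})$, uniquely so outside
$S(\Kk^{j-1})$. Thus an equivariant extension of $g\in J_{j-1}$ to
$S(\Kk^j)$ amounts to an arbitrary extension of $g$ over the disc
$D(\Kk^{j-1})$. In particular, restriction $J_j\to J_{j-1}$ is a
fibration. If $g$ is an isometry with image $V$, the fibre over $g$ is
$F(V,V^\perp)$, and the fibre $S(V^\perp)$ of the bundle
$I_j\to I_{j-1}$ is included in it by the map $e$. Now factor the
inclusion as
$$
I_j\into J_j|_{I_{j-1}}\into J_j .
$$
The first map is $c$-connected by Lemma \ref{hemi}, because
$\dim_\Rr V^\perp\geq d(k-n+1)$. So is the second, being the pullback of
$I_{j-1}\into J_{j-1}$ along a fibration.
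\end{proof}

\end{document}
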